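# ON STRONGLY TALL CARDINALS WHICH ARE NOT STRONGLY COMPACT

Claude

*Autonomous unpublished manuscript*

### Abstract

Two strongly compact cardinals are used to build a model whose only measurable cardinal is strongly tall but not strongly compact. Conversely, a strongly tall $\kappa$ is shown to yield either a $\kappa$-strongly compact cardinal or large failures of the Singular Cardinal Hypothesis along a closed unbounded class. Under SCH this characterizes the strongly tall cardinals.

---

Let $\kappa$ be a measurable cardinal. We are interested in how far an ultrapower can move it. Hamkins [Ha1] calls $\kappa$ *strongly tall* if for every ordinal $\theta$ there is a $\kappa$-complete ultrafilter $U$ with $j_U(\kappa)>\theta$. Every strongly compact cardinal is strongly tall, and he asked whether the two notions are equivalent, or at least equiconsistent. Goldberg [Go1] proved under the Ultrapower Axiom that the least ordinal moved arbitrarily high by ultrapowers is $\omega_1$-strongly compact.

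Apter and Gitik [Ap-Gi] state that a strongly tall cardinal can be forced from GCH, a strong cardinal and a proper class of measurables. This would answer both questions negatively. However, Corollary 2.8 shows that over the canonical models of that hypothesis no set forcing can do it. Neither can a class forcing which preserves cardinals and SCH.

We answer the first question negatively, starting from two strongly compact cardinals. We then show in ZFC that, unless SCH fails badly, a large cardinal of compactness type has to be present. The second question is not settled in full. We obtain an $\omega_1$-strongly compact cardinal as a lower bound, and only under SCH.

The closest construction known to us is Gitik's model [Gi] in which the least $\omega_1$-strongly compact cardinal is not a strong limit. No novelty is claimed for placing such a cardinal below the power set of a smaller one. The results of [Ap-Gi] and [Gi] are quoted from memory, and no proof below depends on them.

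## 1. The Model

This section is devoted to two theorems.

**Theorem 1.1.** *Let $\kappa\le\lambda<\delta$, where $\lambda$ is regular, $2^{<\lambda}=\lambda$ and $\delta$ is strongly compact. Suppose that $\kappa$ is strongly compact after forcing with ${\rm Add}(\lambda,\delta)$. Then there is a generic extension, preserving $\lambda^+$ and adding no bounded subsets of $\lambda$, in which*

1. *$\kappa$ is strongly tall;*
2. *$\kappa$ is $\lambda$-strongly compact;*
3. *$\lambda^+$ carries no countably complete uniform ultrafilter. In particular, $\kappa$ is not $\lambda^+$-strongly compact.*

**Theorem 1.2.** *If two strongly compact cardinals are consistent, then so is the following: there is exactly one measurable cardinal, it is strongly tall, and there is no strongly compact cardinal.*

If $\kappa$ is supercompact and indestructible in the sense of [La], then Theorem 1.1 applies to every regular $\lambda\in[\kappa,\delta)$ with $2^{<\lambda}=\lambda$. So the first failure of strong compactness can be placed at the successor of any such $\lambda$.

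Let $\mathbb A={\rm Add}(\lambda,\delta)$ be the set of partial functions from $\delta\times\lambda$ to $2$ of size less than $\lambda$.

Let $\mathbb S$ be the set of functions $s:\alpha\to2$, $\alpha<\lambda^+$, such that $s^{-1}\{1\}$ consists of ordinals of cofinality $\omega$ and is nonstationary in every $\beta\le\alpha$ of uncountable cofinality. It is ordered by end extension. The first two facts below are standard, see [Cu].

**Fact 1.** $\mathbb S$ has size at most $2^\lambda$ and adds no sequences of ordinals of length $\le\lambda$. It adds a stationary set $E\subseteq\lambda^+\cap{\rm cof}(\omega)$ which does not reflect.

**Fact 2.** $\mathbb A$ is $\lambda$-closed. It satisfies the $\lambda^+$-c.c. as long as $2^{<\lambda}=\lambda$, and so it preserves stationary subsets of $\lambda^+$.

**Fact 3** (Prikry, Silver). If a regular uncountable $\tau$ carries a countably complete uniform ultrafilter, then every stationary $T\subseteq\tau\cap{\rm cof}(\omega)$ reflects.

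Indeed, let $j:V\to M$ be the ultrapower and $\beta=\sup j''\tau<j(\tau)$. The set $j''\tau$ is $\omega$-closed and cofinal in $\beta$. Hence the preimage under $j$ of a club of $\beta$ is $\omega$-closed and unbounded in $\tau$, and so meets $T$. Thus $j(T)$ reflects at $\beta$, and elementarity applies.

**Proof of Theorem 1.1.** Let $g\times H$ be generic for $\mathbb A\times\mathbb S$. The desired model is $V[g][H]$.

The plan is as follows. In $V$ there are $\delta$-complete ultrafilters with arbitrarily many inequivalent functions into $\delta$. The Cohen generic gives a map from $\delta$ to $\kappa$, which turns them into functions into $\kappa$. In $V[g]$ the strong compactness of $\kappa$ lets us extend the ultrafilter so that these functions remain inequivalent. Then $H$ destroys the strong compactness of $\kappa$. But $\mathbb S$ is too small to disturb an extension of a $\delta$-complete ultrafilter of $V$.

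**Lemma 1.3.** *Every sequence of ordinals of length $\le\lambda$ in $V[g][H]$ belongs to $V[g]$.*

**Proof.** By Fact 1, $\mathbb A$ is still ${\rm Add}(\lambda,\delta)$ in $V[H]$, and $2^{<\lambda}=\lambda$ holds there. So $\mathbb A$ is $\lambda^+$-c.c. in $V[H]$. Hence the sequence has an $\mathbb A$-name in $V[H]$ given by at most $\lambda$ triples, each consisting of a condition and two ordinals. This name is in $V$ by Fact 1. $\square$

It follows that $\lambda^+$ is preserved and that no bounded subsets of $\lambda$ are added.

Since $\lambda^{<\kappa}=\lambda$, the models $V[g]$ and $V[g][H]$ have the same subsets of $P_\kappa(\lambda)$. They also have the same sequences of such subsets of length less than $\kappa$. So a fine $\kappa$-complete ultrafilter on $P_\kappa(\lambda)$ from $V[g]$ remains one, and (2) holds.

By Fact 2, applied in $V[H]$, the set $E$ is stationary in $V[g][H]$. The clubs witnessing that it does not reflect are still there. So (3) follows from Fact 3.

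It remains to prove (1). Fix a cardinal $\theta>\delta$. In $V$ let $D$ be a fine $\delta$-complete ultrafilter on $I=P_\delta(\theta)$. Then $j_D$ has critical point $\delta$ and $j_D(\delta)>\theta$. For $\delta\le\beta<\theta$ choose in $V$ a function $h_\beta:I\to\delta$ representing $\beta$.

In $V[g]$ define $c:\delta\to\kappa$. Let $c(\alpha)$ be the least $\xi<\kappa$ with $(\bigcup g)(\alpha,\xi)=1$, and let $c(\alpha)=0$ if there is no such $\xi$. Set
$$f_\beta=c\circ h_\beta:I\to\kappa\qquad(\delta\le\beta<\theta).$$
For $Z\in D$ and $b\subseteq\theta\setminus\delta$ with $|b|<\kappa$, put
$$Z^b=\{x\in Z\mid \text{the values } f_\beta(x),\ \beta\in b,\ \text{are pairwise distinct}\}.$$

**Lemma 1.4.** *In $V[g]$ the sets $Z^b$ generate a proper $\kappa$-complete filter.*

**Proof.** The forcing $\mathbb A$ adds no sequences of length less than $\kappa$. So every such $b$, and every sequence of fewer than $\kappa$ members of $D$, lies in $V$. Also
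$$\bigcap_i Z_i^{b_i}\supseteq\Big(\bigcap_iZ_i\Big)^{\bigcup_i b_i}.$$
Hence it is enough to show that each $Z^b$ is nonempty.

Let $p\in\mathbb A$. Choose $\gamma<\delta$ with ${\rm dom}(p)\subseteq\gamma\times\lambda$. The functions $h_\beta$, $\beta\in b$, represent distinct ordinals above $\gamma=j_D(\gamma)$. By the completeness of $D$ there is $x\in Z$ for which the ordinals $h_\beta(x)$, $\beta\in b$, are distinct and above $\gamma$.

Take an injection $e:b\to\kappa$. Extend $p$ to $q$ by setting, for every $\beta\in b$,
$$q(h_\beta(x),e(\beta))=1,\qquad q(h_\beta(x),\xi)=0\ \text{ for }\xi<e(\beta).$$
Fewer than $\kappa$ entries were added, so $q\in\mathbb A$. It forces $f_\beta(x)=e(\beta)$ for all $\beta\in b$, and hence $x\in Z^b$. $\square$

Since $\kappa$ is strongly compact in $V[g]$, this filter extends there to a $\kappa$-complete ultrafilter $U$ on $I$. Note that $D\subseteq U$ and that the $f_\beta$ are pairwise distinct modulo $U$.

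The next lemma is a variant of the Lévy–Solovay argument.

**Lemma 1.5.** *For every $X\subseteq I$ in $V[g][H]$ there is $Z\in D$ such that $X\cap Z\in V[g]$.*

**Proof.** Let $\dot X\in V$ be a name for $X$. For $x\in I$ let $\Delta_x$ be the set of $s\in\mathbb S$ for which there is an antichain $a\in V$ of $\mathbb A$ such that
$$(\emptyset,s)\Vdash\text{“}\,\check x\in\dot X\ \text{ iff }\ \dot g\cap\check a\ne\emptyset\,\text{”}.$$

Each $\Delta_x$ is dense in $\mathbb S$. To see this, work in any extension by $\mathbb S$. Take an antichain which is maximal among the conditions of $\mathbb A$ forcing $\check x\in\dot X$. It has size at most $\lambda$, so it is in $V$. Some condition in the $\mathbb S$-generic then forces that it has the required property.

Now $2^{|\mathbb S|}<\delta$ and $D$ is $\delta$-complete. So there are $Z\in D$ and $\Delta$ with $\Delta_x=\Delta$ for all $x\in Z$. Pick $s\in H\cap\Delta$. In $V$ choose, for each $x\in Z$, an antichain $a_x$ witnessing $s\in\Delta_x$. Then
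$$X\cap Z=\{x\in Z\mid g\cap a_x\neq\emptyset\}\in V[g].\qquad\square$$

Let $U^*$ be the filter generated by $U$ in $V[g][H]$. It is an ultrafilter by Lemma 1.5, since $D\subseteq U$. It is $\kappa$-complete by Lemma 1.3.

The functions $f_\beta$ represent $\theta$ distinct ordinals below $j_{U^*}(\kappa)$. The forcing has size $\delta$, so $\theta$ is still a cardinal, and $j_{U^*}(\kappa)\ge\theta$. As $\theta$ was arbitrary, $\kappa$ is strongly tall. $\square$

**Proof of Theorem 1.2.** Let $\kappa<\delta$ be strongly compact. We may assume that there is no inaccessible above $\delta$, since otherwise we can cut the universe at the first one. We perform three preliminary forcings.

* (a) By Magidor [Ma], an iteration of Prikry forcings below $\kappa$ makes $\kappa$ the least measurable cardinal and keeps it strongly compact.
* (b) Add a Cohen real.
* (c) By Usuba's theorem [Ap-Di-Us, Theorem 3.1], there is a forcing making the strong compactness of $\kappa$ indestructible under ${\rm Add}(\kappa,\gamma)$ for all $\gamma$. It consists of fast function forcing followed by an Easton iteration of lottery sums of Cohen forcings at inaccessibles below $\kappa$.

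The forcing in (c) is $\omega_2$-directed closed. So (b) and (c) together have a closure point at $\omega$, and by Hamkins [Ha2] they create no measurable cardinals. All three forcings have size less than $\delta$. Hence $\delta$ remains strongly compact, by the Lévy–Solovay theorem.

Now apply Theorem 1.1 with $\lambda=\kappa$. There are no measurables below $\kappa$, since $V_\kappa$ is unchanged by this last step. There are none in $(\kappa,\delta]$, since $2^\kappa\ge\delta$. There are none above $\delta$, since there is no inaccessible there. So $\kappa$ is the only measurable cardinal. It is strongly tall by (1) and not strongly compact by (3). $\square$

**Remark.** In this model $\kappa$ is the least ordinal moved arbitrarily high by countably complete ultrapowers, since no smaller ordinal is moved at all. By (3) it is not $\omega_1$-strongly compact. So the theorem of [Go1] mentioned above is not provable in ZFC.

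## 2. On the compactness implied by strong tallness

We now show that the second large cardinal of Section 1 was no accident, and that some large power set was needed.

Let $\kappa\le\delta$ be uncountable cardinals. Following Bagaria and Magidor [Ba-Ma], $\delta$ is *$\kappa$-strongly compact* if for every $\theta\ge\delta$ there is a fine $\kappa$-complete ultrafilter on $P_\delta(\theta)$. In this section the term has only this meaning. For such an ultrafilter $W$ we have $j_W(\delta)>\theta$. Two known results will be used.

**Fact 4** (Ketonen [Ke]; for this form see [Go2, §2.3]). $\delta$ is $\kappa$-strongly compact iff every regular $\lambda\ge\delta$ carries a $\kappa$-complete uniform ultrafilter. For $\delta=\kappa$ this characterizes strong compactness.

**Fact 5** (Bagaria and Magidor [Ba-Ma]). If $\delta$ is $\omega_1$-strongly compact, then $2^\mu=\mu^+$ for every singular strong limit $\mu>\delta$.

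**Theorem 2.1.** *Let $\kappa$ be a regular uncountable cardinal. Suppose that there is an ordinal $\eta$ such that for every $\theta$ some $\kappa$-complete ultrafilter $U$ has $j_U(\eta)>\theta$. Then exactly one of the following holds.*

* *(a) There is a $\kappa$-strongly compact cardinal.*
* *(b) There is a closed unbounded class $C$ of strong limit cardinals such that $2^\mu>\mu^{+\kappa}$ for every $\mu\in C$ of cofinality less than $\kappa$.*

**Theorem 2.2.** *Let $\kappa$ be a regular uncountable cardinal.*

1. *Assume SCH from some point on. Then $\kappa$ is strongly tall iff there are a $\kappa$-strongly compact cardinal $\delta$ and a $\kappa$-complete ultrafilter $U$ with $j_U(\kappa)\ge\delta$.*
2. *Assume $2^\tau<\tau^{+\kappa}$ for every cardinal $\tau\ge\kappa$. Then $\kappa$ is strongly tall iff it is strongly compact.*

We believe that the GCH case of (2) is known, and do not claim it.

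The first step is to bound the size of the ultrafilter in terms of how far it moves $\eta$. Fix $\kappa$ and $\eta$ as in Theorem 2.1. Clearly $\eta\ge\kappa$.

**Lemma 2.3.** *For every cardinal $\theta>\eta$ there is a $\kappa$-complete uniform ultrafilter on a cardinal $\nu\le2^\theta$ such that $|\eta|^\nu\ge\theta$.*

**Proof.** Take a $\kappa$-complete $U$ on a set $I$ with $j_U(\eta)>\theta$. For $\alpha<\theta$ let $f_\alpha:I\to\eta$ represent $\alpha$. Let $W$ be the image of $U$ under the map
$$x\mapsto\langle f_\alpha(x)\mid\alpha<\theta\rangle.$$
It is a $\kappa$-complete ultrafilter on ${}^\theta\eta$, a set of size $2^\theta$.

Choose $X\in W$ of least cardinality $\nu$. Then $W$ restricted to $X$ is uniform. The $\theta$ coordinate functions are pairwise distinct modulo $W$. So their restrictions to $X$ are distinct functions from $X$ to $\eta$, and $|\eta|^\nu\ge\theta$. $\square$

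For a $\kappa$-complete ultrafilter $W$ with ultrapower $j:V\to M$, set
$$S(W)=\{\lambda\mid\lambda\text{ is regular and }\sup j''\lambda<j(\lambda)\}.$$
Every $\lambda\in S(W)$ carries a $\kappa$-complete uniform ultrafilter, namely the one derived from $j$ using $\sup j''\lambda$. If $W$ is uniform on a regular $\nu$, then $\nu\in S(W)$. Note also that $j(\sigma)=\sup j''\sigma$ whenever $\sigma$ is a limit ordinal of cofinality less than $\kappa$.

The following is essentially the argument of Kunen and Prikry [Ku-Pr].

**Lemma 2.4.** *Suppose that $\sigma$ is an infinite cardinal, $\sigma^+\in S(W)$ and $j(\sigma)=\sup j''\sigma$. Then $\sigma$ is singular, and all sufficiently large regular $\lambda<\sigma$ belong to $S(W)$.*

**Proof.** Let $\beta=\sup j''\sigma^+$. Since $\beta<j(\sigma^+)$, there is a surjection $e:j(\sigma)\to\beta$ in $M$. For each $\alpha<\sigma^+$ there is $\xi<\sigma$ with $j(\alpha)\in e''j(\xi)$. One $\xi$ works for all $\alpha$ in some set $A$ of size $\sigma^+$. Put $Y=e''j(\xi)\in M$.

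Let $\lambda$ be regular with $\xi<\lambda\le\sigma$, and let $h:\lambda\to A$ be injective. The set
$$\{\zeta<j(\lambda)\mid j(h)(\zeta)\in Y\}$$
belongs to $M$ and contains $j''\lambda$. Its cardinality in $M$ is at most $j(\xi)<j(\lambda)$. So it is bounded in $j(\lambda)$, and $\lambda\in S(W)$.

If $\sigma$ were regular we could take $\lambda=\sigma$, contradicting $j(\sigma)=\sup j''\sigma$. $\square$

**Lemma 2.5.** *Let $W$ be a $\kappa$-complete uniform ultrafilter on $\nu$. Let $\chi$ be a cardinal with $\kappa\le\chi<\nu<\chi^{+\kappa}$. Then $\chi^+\in S(W)$.*

**Proof.** Every limit cardinal strictly between $\chi$ and $\chi^{+\kappa}$ has cofinality less than $\kappa$. So it is singular and carries no $\kappa$-complete uniform ultrafilter. Hence $\nu$ is a successor cardinal and $\nu\in S(W)$. For the same reason, the least element of $S(W)$ above $\chi$ is of the form $\sigma^+$ with $\sigma\ge\chi$.

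Suppose that $\sigma>\chi$. If $\sigma$ is regular, then $\sigma\notin S(W)$ by minimality. So $j(\sigma)=\sup j''\sigma$, which contradicts Lemma 2.4.

If $\sigma$ is singular, then ${\rm cf}\,\sigma<\kappa$, and again $j(\sigma)=\sup j''\sigma$. Lemma 2.4 now gives an element of $S(W)$ between $\chi$ and $\sigma$, which contradicts minimality. So $\sigma=\chi$. $\square$

**Lemma 2.6.** *Let $\mu>\eta$ be a strong limit cardinal with ${\rm cf}\,\mu<\kappa$ and $2^\mu<\mu^{+\kappa}$. Then $\mu^+$ and all sufficiently large regular cardinals below $\mu$ carry $\kappa$-complete uniform ultrafilters.*

**Proof.** Apply Lemma 2.3 with $\theta=\mu$, obtaining $W$ on $\nu\le2^\mu$. Since $\mu$ is a strong limit and $|\eta|^\nu\ge\mu$, we have $\nu\ge\mu$. Since ${\rm cf}\,\mu<\kappa$, we have $\nu\ne\mu$. So $\mu^+\in S(W)$ by Lemma 2.5. Now use Lemma 2.4 with $\sigma=\mu$. $\square$

**Proof of Theorem 2.1.** By Fact 5, (a) and (b) cannot both hold.

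Suppose that (a) fails. By Fact 4, the regular cardinals carrying no $\kappa$-complete uniform ultrafilter form a proper class. Let $C$ consist of the strong limit cardinals above $\eta$ which are limits of members of this class. Then $C$ is closed and unbounded.

If $\mu\in C$ and ${\rm cf}\,\mu<\kappa$, then the conclusion of Lemma 2.6 fails at $\mu$. So $2^\mu\ge\mu^{+\kappa}$. Equality is impossible, because ${\rm cf}(2^\mu)>\mu>\kappa$. $\square$

**Proof of Theorem 2.2.** (1) Let $\kappa$ be strongly tall. Apply Theorem 2.1 with $\eta=\kappa$. Alternative (b) is excluded, so there is a $\kappa$-strongly compact $\delta$. Strong tallness provides $U$.

Conversely, let $\delta$ and $U$ be given, and let $\theta\ge\delta$. Take a fine $\kappa$-complete $W$ on $P_\delta(\theta)$. The product $W\otimes U$ is $\kappa$-complete, and its ultrapower embedding is $j_W\circ j_U$. It sends $\kappa$ to
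$$j_W(j_U(\kappa))\ge j_W(\delta)>\theta.$$

(2) Let $\kappa$ be strongly tall and let $\lambda\ge\kappa$ be regular. Apply Lemma 2.3 with $\eta=\kappa$ and $\theta=(2^\lambda)^+$, obtaining $W$ on $\nu\le2^\theta$. Since $\kappa^\lambda<\theta\le\kappa^\nu$, we have $\nu>\lambda$.

By assumption $\theta=\lambda^{+i}$ for some $i<\kappa$, and so
$$\nu\le2^\theta<\theta^{+\kappa}=\lambda^{+\kappa}.$$
Thus $\lambda^+\in S(W)$ by Lemma 2.5. As $\lambda$ is regular, Lemma 2.4 gives $\lambda\in S(W)$. By Fact 4, $\kappa$ is strongly compact. The other implication is clear. $\square$

By Theorem 1.1, the assumption on cardinal arithmetic in (2) cannot be dropped.

Taking $\kappa=\omega_1$ in Theorem 2.1 and using Fact 5, we get a ZFC counterpart of the theorem of [Go1].

**Corollary 2.7.** *There is an $\omega_1$-strongly compact cardinal iff SCH holds from some point on and some ordinal is moved arbitrarily high by countably complete ultrapowers.*

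**Corollary 2.8.** *Let $V_0$ be an inner model satisfying GCH and $\square_\mu$ for every infinite cardinal $\mu$. Suppose that, from some point on, $V$ has the same cardinals as $V_0$ and satisfies SCH. Then $V$ has no strongly tall cardinal. In particular, no set generic extension of $V_0$ has one.*

**Proof.** Suppose that $\kappa$ is strongly tall. Take a sufficiently large strong limit $\mu$ of cofinality $\omega$. Then $2^\mu=\mu^+$. Also $\square_\mu$ holds, since $V_0$ computes $\mu^+$ correctly. So $\mu^+\cap{\rm cof}(\omega)$ has a nonreflecting stationary subset. This contradicts Lemma 2.6 and Fact 3. $\square$

By Schimmerling and Zeman [Sc-Ze], the hypothesis on $V_0$ holds in extender models without subcompact cardinals. This covers the canonical models with a strong cardinal and a proper class of measurables.

We do not know whether alternative (b) of Theorem 2.1 can actually occur. This is what keeps the lower bound from being unconditional.

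**Question.** Is it consistent that there is a strongly tall cardinal but no $\omega_1$-strongly compact cardinal?
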